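\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\calF}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\Share}{\textsc{Share}}
\newcommand{\mech}[2]{\begin{center}\small\fbox{\parbox{6in}{\textsc{#1}\begin{enumerate}#2\end{enumerate}}}\end{center}}

\title{Improved Competitive Auctions for Markets\\ with Positive Externalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the sale of a digital good to buyers whose private valuations are monotone subadditive functions of the set of winners. Gravin and Lu gave a universally truthful auction for this setting that is $324$-competitive against the fixed-price benchmark $\calF^{(3)}$. We reduce the ratio to $39$, and prove that it cannot be smaller than $24/7$. For the benchmarks $\calF^{(k)}$ we show that, as $k$ grows, the optimal ratio tends to a limit between $2$ and $2+2\ln 4<4.78$. When valuations depend only on the number of winners, the limit is exactly $2$. All our mechanisms use polynomially many value queries.
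\end{abstract}

\section{Introduction}

A good carries a positive externality when every purchase makes it more useful to the other purchasers. Messaging services, file formats and multiplayer games are familiar examples. The seller of such a good can raise demand by handing out free copies. She also runs a special risk, since one customer who is turned away may take many others with him.

We study auctions for such goods in the model of Gravin and Lu~\cite{GL}. Supply is unlimited, and buyer $i$ has a private monotone subadditive function $v_i(S)$ of the set $S$ of winners. The seller has no prior. Her revenue is compared in the worst case with $\calF^{(k)}$, the best revenue from selling to at least $k$ buyers at a common price. Let $c_k$ be the infimum of the competitive ratios of universally truthful mechanisms against $\calF^{(k)}$. This sequence is nonincreasing. Gravin and Lu proved that $c_2=\infty$ and $c_3\le 324$, and asked for a better ratio and for lower bounds. To our knowledge their bound has not been improved.

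Our main result is a universally truthful $39$-competitive mechanism against $\calF^{(3)}$. Together with the other results of the paper it gives
\[
\frac{24}{7}\le c_3\le 39,\qquad\qquad 2\le \lim_{k\to\infty}c_k\le 2+2\ln 4 .
\]
For comparison, the analysis in~\cite{GL} gives no ratio below $72$ for any $k$. Without externalities, a ratio of about $2.42$ is achievable even against $\calF^{(2)}$~\cite{CGL14}, and the ratio against $\calF^{(k)}$ tends to $1$. So externalities provably cost revenue, and the cost persists in large markets. For \emph{anonymous} valuations, which depend only on the number of winners, we determine the limit exactly: it is $2$. We do not determine $c_3$, or the limit for general valuations.

The main mechanism rests on two ideas. The first is to let two random groups of buyers compete, with a random handicap chosen so that the expected revenue is piecewise linear in the strengths of the groups. Subadditivity controls sums of these strengths, so it can be applied directly. The second idea deals with a benchmark that has few winners, which a random partition often fails to separate. We run the Vickrey--Clarke--Groves (VCG) auction over pairs of buyers, and ignore each bid with a probability that is itself random. The expected revenue of this auction has an exact formula that is easy to bound.

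\subsection{Related Works}

Marketing over social networks has mostly been studied with known priors. Hartline, Mirrokni and Sundararajan~\cite{HMS} analyzed strategies that give the good to a random set of buyers and then sell to the rest. Haghpanah et al.~\cite{HIMM} considered Bayesian auctions with network externalities, and Eden, Ezra and Feldman~\cite{EEF} considered posted prices for social goods. Aggarwal and Rubinstein~\cite{AR} recently studied welfare when a single pair of agents is selected. One of their mechanisms ignores the reports of a random side of the market.

Prior-free auctions for digital goods go back to Goldberg et al.~\cite{GHKSW}. Against $\calF^{(2)}$, the ratio $4$ of Fiat et al.~\cite{FGHK} was improved to $3.25$ by Hartline and McGrew~\cite{HM}, and to the optimal value, about $2.42$, by Chen, Gravin and Lu~\cite{CGL14}. In these auctions a winner's bid may affect which other buyers win. This is harmless in the classical setting, but it can destroy truthfulness in ours.

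The closest work is~\cite{GL}. From it we take the partition into three groups, the use of cost sharing~\cite{MS} with a free group, and the proof of Lemma~\ref{lem:split}. Lemma~\ref{lem:scale} develops the idea of its impossibility result for $\calF^{(2)}$. Letting two groups set each other's revenue targets comes from~\cite{FGHK}, and estimating revenue from a sample comes from~\cite{GHKSW}. Randomly rescaled second prices have been used without externalities, for example in~\cite{LTY,FILS}. We also use Russo's derivative formula~\cite{Russo} and Myerson's virtual values~\cite{Myerson}, in elementary forms that we derive where needed.

\subsection*{Organization of the Paper}

Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:main} presents the $39$-competitive mechanism. Section~\ref{sec:large} treats $\calF^{(k)}$ for large $k$, first for general and then for anonymous valuations. The lower bounds are in Section~\ref{sec:lower}, and Section~\ref{sec:open} lists what remains open.

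\section{Preliminaries}\label{sec:prelim}

The set of agents is $[n]$. As in~\cite{GL}, the valuation $v_i$ of agent $i$ is a nonnegative function on subsets of $[n]$ with the following properties.
\begin{enumerate}
\item If $i\notin S$, then $v_i(S)=0$.
\item Monotonicity: if $S\subseteq T$, then $v_i(S)\le v_i(T)$.
\item Subadditivity: if $i\in S\cap T$, then $v_i(S\cup T)\le v_i(S)+v_i(T)$.
\end{enumerate}
We write $x_+=\max\{x,0\}$.

\subsection{Mechanism Design}

Each agent submits a bid $b_i$, a function of the same kind, which the mechanism accesses by value queries. The mechanism chooses a set $S$ of winners and payments $p_i$, and agent $i$ has utility $v_i(S)-p_i$. A deterministic mechanism is \emph{truthful} if, whatever the others bid, bidding $v_i$ maximizes this utility and makes it nonnegative. A \emph{universally truthful} mechanism is a distribution over deterministic truthful mechanisms.

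Suppose that, with the other bids fixed, a truthful mechanism chooses $S$ when $i$ bids $v_i$ and $S'$ when he bids $v_i'$. Adding the two incentive constraints gives
\begin{equation}\label{eq:wmon}
v_i'(S')-v_i'(S)\ \ge\ v_i(S')-v_i(S).
\end{equation}
If $S=S'$, the same constraints show that his two payments are equal.

\subsection{Revenue Maximization and Benchmarks}

For $n\ge k$ the benchmark is
\[
\calF^{(k)}=\max_{|S|\ge k}\ |S|\cdot\min_{i\in S}v_i(S).
\]
A mechanism is \emph{$c$-competitive} if its expected revenue under truthful bidding is at least $\calF^{(k)}/c$ on every profile.

For disjoint sets $X$ and $Y$, the best fixed-price revenue from $X$ when $Y$ is served for free is
\[
r(X|Y)=\max_{\emptyset\ne T\subseteq X}\ |T|\cdot\min_{i\in T}b_i(T\cup Y),
\]
with $r(\emptyset|Y)=0$. It depends only on the bids of $X$. To compute it, start from $T=X$, repeatedly delete an agent with the smallest $b_i(T\cup Y)$, and keep the best value seen. By monotonicity, the optimum is attained just before a member of an optimal set is first deleted. This takes $O(n^2)$ queries.

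\section{Competitive Mechanism}\label{sec:main}

Our mechanism is a lottery over three auctions.

\mech{Main Mechanism}{
\item With probability $57/78$, run the \textsc{Duel Auction}.
\item With probability $20/78$, run the \textsc{Pair Auction}.
\item With probability $1/78$, run the \textsc{Third-Price Auction}.}

The first auction earns most of the revenue when the benchmark has many winners. It uses the following cost-sharing procedure, which tries to collect $\rho\ge0$ from $X$ while serving $Y$ for free.

\mech{Share$(\rho,X,Y)$}{
\item Start with $T=X$. While some $i\in T$ has $b_i(T\cup Y)\le\rho/|T|$, delete all such agents from $T$.
\item If $T\ne\emptyset$, \emph{succeed}: serve $T\cup Y$ and charge $\rho/|T|$ to each member of $T$. Otherwise \emph{fail}.}

The procedure succeeds if and only if $r(X|Y)>\rho$. Indeed, a nonempty final set witnesses this inequality, and by monotonicity no member of a witnessing set is ever deleted. Put $R=e^{7/4}$, so that $R>23/4$.

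\mech{Duel Auction}{
\item Assign each agent independently and uniformly to one of the groups $A,B,C$.
\item Let $\psi_B=r(B|A)+\frac12r(B|C)$ and $\psi_C=r(C|A)+\frac12r(C|B)$.
\item Draw $\theta\in[1/R,R]$ with $\ln\theta$ uniform.
\item Simulate $\Share(\theta\psi_C,B,A)$ and $\Share(\psi_B/\theta,C,A)$. If one succeeds, adopt its outcome. Otherwise serve nobody.}

The other two auctions serve at most two agents. For $i\ne j$ let $x_{ij}=b_i(\{i,j\})$, and let $y_i=\max_{j\ne i}x_{ij}$. For $N\subseteq[n]$ and a pair $e$ of agents, let
\[
w_N(e)=\sum_{i\in N}b_i(e),\qquad \Phi(N)=\max_{e}w_N(e).
\]
The maximum is over all pairs in $[n]$, whether or not they lie in $N$. Ties are always broken in a fixed order.

\mech{Pair Auction}{
\item Draw $\tau$ uniformly from $[1,2]$. Put each agent into $N$ independently with probability $1/\tau$.
\item Serve a pair $e$ that maximizes $w_N(e)$.
\item Charge each $i\in N$ the amount $\Phi(N\setminus\{i\})-w_{N\setminus\{i\}}(e)$. The other agents pay nothing.}

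\mech{Third-Price Auction}{
\item Sort the agents by decreasing score $y$. Let $i,j$ be the first two, and let $\pi$ be the third score.
\item If $x_{ij}\ge\pi$ and $x_{ji}\ge\pi$, sell to $i$ and $j$ at price $\pi$ each. Otherwise serve nobody.}

All payments are nonnegative, losers pay nothing, and each auction makes $O(n^2)$ queries.

\begin{lemma}\label{lem:truth}
If $\rho,X,Y$ are fixed, then $\Share(\rho,X,Y)$ is truthful for the agents in $X$. The \textsc{Main Mechanism} is universally truthful.
\end{lemma}

\begin{proof}
All bids with which an agent $i\in X$ survives $\Share$ lead to the same run. If he survives when truthful, his utility is positive and he cannot improve it. Suppose instead that he is deleted from a set $T$ when truthful. Any bid with which he survives leads to a final set $T'\subseteq T$, and
\[
v_i(T'\cup Y)\le v_i(T\cup Y)\le\rho/|T|\le\rho/|T'|.
\]
So he cannot gain in this case either. Now fix the random choices and consider each auction.

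\begin{itemize}
\item In the \textsc{Duel Auction} the two procedures never both succeed, since this would give
\[
r(B|A)>\theta\psi_C\ge\theta\, r(C|A)>\psi_B\ge r(B|A).
\]
So an agent of $B$ gets exactly the utility that he gets in $\Share(\theta\psi_C,B,A)$, whose target does not depend on his bid. The same reasoning applies to $C$. The bids of $A$ are not used.

\item In the \textsc{Pair Auction} the bids outside $N$ are not used. An agent $i\in N$ has utility $v_i(e)+w_{N\setminus\{i\}}(e)-\Phi(N\setminus\{i\})$. Truthful bidding makes $e$ maximize this expression, whose value is then $\Phi(N)-\Phi(N\setminus\{i\})\ge0$.

\item In the \textsc{Third-Price Auction} fix all bids except that of $i$. Let $j$ be the first of the other agents, and let $\pi$ be the second score among them. Agent $i$ can win only together with $j$, only at price $\pi$, and only if $x_{ji}\ge\pi$. If this offer is available and $v_i(\{i,j\})>\pi$, truthful bidding puts him among the first two, and he gets it. If $v_i(\{i,j\})<\pi$, truthful bidding makes him lose. In the case of equality he is indifferent.\qedhere
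\end{itemize}
\end{proof}

In all revenue calculations we now take $b_i=v_i$.

\begin{theorem}\label{thm:main}
The \textsc{Main Mechanism} is universally truthful, and its expected revenue is at least $\calF^{(3)}/39$.
\end{theorem}

\begin{proof}
Let $S$ be an optimal set for $\calF^{(3)}$, and let $m=|S|\ge3$. We may assume that the benchmark is positive, and scale the valuations so that $\min_{i\in S}v_i(S)=1$. Write $\Rev_D$, $\Rev_P$ and $\Rev_T$ for the expected revenues of the three auctions. We have to show that
\begin{equation}\label{eq:goal}
\tfrac{57}{2}\Rev_D+10\,\Rev_P+\tfrac12\Rev_T\ \ge\ m.
\end{equation}
We begin with the \textsc{Duel Auction}. The first lemma is the argument of~\cite[Lemma 3.2]{GL}, with an arbitrary threshold in place of $1/2$.

\begin{lemma}\label{lem:split}
Suppose that $v_i(S)\ge1$ for all $i\in S$. Let $X,Y,Z$ partition $[n]$, and let $0<\alpha<1$. There is a largest set $T\subseteq S\cap X$ such that $v_i(T\cup Y)\ge\alpha$ for all $i\in T$. The set $W=(S\cap X)\setminus T$ satisfies $v_i(W\cup Z)\ge1-\alpha$ for all $i\in W$.
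\end{lemma}

\begin{proof}
By monotonicity, the sets with the first property are closed under unions, so there is a largest one. For $i\in W$, maximality gives $v_i(T\cup Y\cup\{i\})<\alpha$. The sets $T\cup Y\cup\{i\}$ and $W\cup Z$ both contain $i$, and together they cover $S$. The claim follows from subadditivity and monotonicity.
\end{proof}

Using all thresholds at once gives bounds that are notably stronger for small groups. Define
\[
\begin{array}{c|cccc}
d&0&1&2&\ge3\\\hline
g(d)&0&2&8/3&d+2/3\\
h(d)&0&15/2&15&5d+15/4
\end{array}
\]

\begin{lemma}\label{lem:gh}
Let $X,Y,Z$ partition $[n]$. Put $d=|S\cap X|$, $x=r(X|Y)$ and $z=r(X|Z)$. Then
\[
2(x+z)\ge g(d)\qquad\text{and}\qquad 15\,(x+z/2)\ge h(d).
\]
\end{lemma}

\begin{proof}
Let $K=d+1$. We claim that $x/j+z/(K-j)\ge1$ for $j=1,\dots,d$. If not, choose $\alpha$ with $x/j<\alpha$ and $z/(K-j)<1-\alpha$. The sets of Lemma~\ref{lem:split} satisfy $|T|\le x/\alpha<j$ and $|W|\le z/(1-\alpha)<K-j$. Hence $d=|T|+|W|\le K-2$, a contradiction.

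Thus $(K-j)x+jz\ge j(K-j)$ for $1\le j\le d$, and this also holds trivially for $j=0$ and $j=K$. Let $t\in[0,K]$ have fractional part $f$. Interpolating linearly between consecutive values of $j$ gives
\[
(K-t)x+tz\ \ge\ t(K-t)-f(1-f).
\]
Taking $t=K/2$, we get $2(x+z)\ge K-1/K$, and $2(x+z)\ge K$ if $K$ is even. Taking $t=K/3$, we get $15(x+z/2)\ge5K-5/K$, and $15(x+z/2)\ge5K$ if $3$ divides $K$. These inequalities imply the lemma.
\end{proof}

Throw $m$ balls independently and uniformly into three bins. Let $d_1,d_2,d_3$ be the loads, and let $\kappa=\min_i d_i$.

\begin{lemma}\label{lem:duel}
$\frac{57}{2}\Rev_D\ge\E\min\{g(d_1)+g(d_2)+g(d_3),\ h(\kappa)\}$.
\end{lemma}

\begin{proof}
Generate the groups by first drawing a random partition $X_1,X_2,X_3$ and then naming its parts $A,B,C$ in random order. The numbers $d_i=|S\cap X_i|$ are distributed as the loads above. Fix the partition. For every ordering $(i,j,l)$ of $\{1,2,3\}$ put
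\[
r_{ij}=r(X_i|X_j),\qquad \psi_{lj}=r_{lj}+\tfrac12r_{li}.
\]
Both $\theta$ and $1/\theta$ have density $2/(7t)$ at $t\in[1/R,R]$. So when $A=X_j$, the expected payment of $X_i$ is
\[
\frac27\int_{1/R}^{R}t\psi_{lj}\,\mathbf 1[t\psi_{lj}<r_{ij}]\,\frac{dt}{t}
=\frac27\Big(\min\{r_{ij},R\psi_{lj}\}-\frac{\psi_{lj}}R\Big)_+ .
\]
Each part is named $A$ with probability $1/3$. Therefore $\frac{57}{2}$ times the conditional expected revenue equals
\[
\Sigma=\frac{19}{7}\sum_{(i,j,l)}\Big(\min\{r_{ij},R\psi_{lj}\}-\frac{\psi_{lj}}R\Big)_+ ,
\]
where the sum has six terms.

Suppose that $r_{ij}>R\psi_{lj}$ in some term. This term alone gives
\[
\Sigma\ge\tfrac{19}{7}(R-1/R)\,\psi_{lj}\ge15\,\psi_{lj}\ge h(d_l)\ge h(\kappa),
\]
by Lemma~\ref{lem:gh}. Otherwise every minimum equals $r_{ij}$. The six numbers $\psi_{lj}$ add up to $\frac32\sum_{i\ne j}r_{ij}$, so
\[
\Sigma\ge\frac{19}{7}\Big(1-\frac{3}{2R}\Big)\sum_{i\ne j}r_{ij}\ge2\sum_{i\ne j}r_{ij}\ge g(d_1)+g(d_2)+g(d_3),
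\]
again by Lemma~\ref{lem:gh}. In both cases the numerical step uses only $R>23/4$.
\end{proof}

We turn to the \textsc{Pair Auction}. Let $e^*$ be a pair that maximizes $w_{[n]}$. Define the \emph{regret} of a set $N$ to be $\Delta(N)=\Phi(N)-w_N(e^*)$, which is nonnegative.

\begin{lemma}\label{lem:identity}
$\Rev_P=2\,\E\,\Delta(N)$, where $N$ is a uniformly random subset of $[n]$.
\end{lemma}

\begin{proof}
Agent $i\in N$ pays $b_i(e)-\big(\Phi(N)-\Phi(N\setminus\{i\})\big)$. So for a given $N$ the revenue is
\[
\Phi(N)-\sum_{i\in N}\big(\Phi(N)-\Phi(N\setminus\{i\})\big).
\]
Let $\varphi(q)=\E\,\Phi(N)$ when each agent lies in $N$ independently with probability $q$. This expectation is affine in each agent's own probability, and so
\[
q\varphi'(q)=q\sum_{i=1}^n\E\big[\Phi(N\cup\{i\})-\Phi(N\setminus\{i\})\big]
=\E\sum_{i\in N}\big(\Phi(N)-\Phi(N\setminus\{i\})\big).
\]
Given $\tau=1/q$, the expected revenue is therefore $\varphi(q)-q\varphi'(q)=\frac{d}{d\tau}\big[\tau\varphi(1/\tau)\big]$. Integrating over $[1,2]$ gives $\Rev_P=2\varphi(1/2)-\varphi(1)$. Finally, $\varphi(1)=w_{[n]}(e^*)=2\,\E\,w_N(e^*)$ for uniformly random $N$.
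\end{proof}

\begin{lemma}\label{lem:pair}
For all $m\ge3$ we have $10\,\Rev_P\ge\eta(m):=5(1-2^{2-m})/(m-1)$. If $m=3$, then also $10\,\Rev_P+\frac12\Rev_T\ge5/3$.
\end{lemma}

\begin{proof}
For $i\in S$, subadditivity gives $\sum_{j\in S\setminus\{i\}}x_{ij}\ge1$, and hence $y_i\ge1/(m-1)$. If $N$ is disjoint from $e^*$, then $\Delta(N)\ge y_i$ for every $i\in N$. With $s=|S\setminus e^*|$, Lemma~\ref{lem:identity} therefore yields
\begin{equation}\label{eq:outside}
\Rev_P\ge2\cdot\frac14\cdot\frac{1-2^{-s}}{m-1}.
\end{equation}
Since $s\ge m-2$, the first claim follows.

Now let $m=3$. Name the agents so that $e^*=\{1,2\}$ and $\beta:=x_{21}\le x_{12}$. Let $u$ be an agent outside $e^*$ with the highest score, and let $z=y_u$. Then $z\ge1/2$.

If $\beta>z$, the \textsc{Third-Price Auction} sells to agents $1$ and $2$ at price $z$. So $\Rev_T\ge1$, while $10\,\Rev_P\ge\eta(3)=5/4$. This gives a total of at least $7/4$.

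If $\beta\le z$, we show that $\Rev_P\ge1/6$. When $s\ge2$, inequality~\eqref{eq:outside} gives $\Rev_P\ge3/16$. So we may assume that $S=\{1,2,3\}$. Consider two disjoint events, each of probability $1/8$.
\begin{itemize}
\item If $1,2\notin N$ and $u\in N$, then $\Delta(N)\ge z$.
\item If $1\notin N$ and $2,3\in N$, then $\Delta(N)\ge x_{23}+x_{32}-\beta\ge2-3z$. Here we used $x_{23}\ge1-\beta\ge1-z$ and $x_{32}\ge1-x_{31}\ge1-z$.
\end{itemize}
Hence $\Rev_P\ge\frac14\big(z+(2-3z)_+\big)$. The right side is smallest at $z=2/3$, where it equals $1/6$.
\end{proof}

The last ingredient is an estimate for the three bins.

\begin{lemma}\label{lem:bins}
For $m\ge5$ we have $\E\min\{m+2,h(\kappa)\}\ge m-\eta(m)$.
\end{lemma}

\begin{proof}
Put $D(m)=3\,\E\,(m+2-h(d_1))_+$. Since $\kappa$ is one of the three loads, the left side is at least $m+2-D(m)$. So it suffices to show that $D(m)\le2+\eta(m)$.

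For $m\le16$ only the values $d_1\le2$ contribute, and
\[
D(m)=3\Big(\frac23\Big)^m\Big[m+2+\frac m2\Big(m-\frac{11}2\Big)_++\frac{m(m-1)}8\,(m-13)_+\Big].
\]
The values, rounded up, are as follows.
\begin{center}\small
\begin{tabular}{c|cccccccccccc}
$m$&5&6&7&8&9&10&11&12&13&14&15&16\\\hline
$D(m)$&2.77&2.51&2.51&2.35&2.09&1.80&1.51&1.23&0.99&1.01&0.97&0.88
\end{tabular}
\end{center}
These suffice, because $\eta(5)>1$ and $\eta(m)>0.58$ for $6\le m\le9$.

Let $m\ge17$. We claim that for every integer $d\ge0$, with $t=m-5d$,
\[
(m+2-h(d))_+\le1.115\cdot(5/4)^{t}.
\]
If $d\ge2$, the left side is at most $(t-7/4)_+$. Over the integers, $(t-7/4)(4/5)^t$ is largest at $t=6$, where it is below $1.115$. If $d\le1$, then $t\ge12$, and the left side is at most $t+2\le(5/4)^t$. This proves the claim. Taking expectations,
\[
D(m)\le3.345\left(\frac54\cdot\frac{2+(4/5)^5}{3}\right)^m\le3.345\cdot0.97^{17}<2.\qedhere
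\]
\end{proof}

We can now prove~\eqref{eq:goal} from Lemmas~\ref{lem:duel} and~\ref{lem:pair}.

For $m=3$, the loads are $1,1,1$ with probability $2/9$. So the left side of~\eqref{eq:goal} is at least $\frac29\cdot6+\frac53=3$.

For $m=4$, the loads are $2,1,1$ in some order with probability $4/9$. So the left side is at least $\frac49\cdot\frac{20}3+\eta(4)=\frac{80}{27}+\frac54>4$.

For $m\ge5$, note that $g(d_1)+g(d_2)+g(d_3)\ge m+2$ when $\kappa\ge1$, and that $h(\kappa)=0$ otherwise. So Lemma~\ref{lem:bins} gives $\frac{57}2\Rev_D\ge m-\eta(m)$, and the \textsc{Pair Auction} supplies the missing $\eta(m)$.
\end{proof}

\section{Large Markets}\label{sec:large}

When the benchmark has many winners, a small sample of agents is enough to set the revenue target. Fix an integer $L\ge15$, and put $\delta=1/L$ and $\gamma=\delta^2$. A \emph{sample} contains each agent independently with probability $\gamma$. A set of $j$ agents is \emph{well sampled} if it has between $(1-\delta)\gamma j$ and $(1+\delta)\gamma j$ sampled members. By the Chernoff bound, this fails with probability at most $2e^{-\delta^2\gamma j/3}$. Choose an integer $\ell_0\ge1$ with
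\begin{equation}\label{eq:chernoff}
\sum_{j\ge\ell_0}2e^{-\delta^2\gamma j/3}\le\delta,
\end{equation}
and set $\ell_1=2\ell_0/\gamma$, $\ell_2=\ell_1/\delta$ and $k=2\ell_2/\gamma$.

Throughout this section $S$ is an optimal set for $\calF^{(k)}$, and $m=|S|\ge k$. In the analysis we scale the valuations so that $\min_{i\in S}v_i(S)=1$. Thus $\calF^{(k)}=m$.

\subsection{From $\calF^{(3)}$ to $\calF^{(k)}$}

A sample does not directly reveal the benchmark, since it does not show how departures would cascade among the other agents. It does reveal an optimistic estimate, which ignores cascades. We show that an eighth of this estimate can be collected safely. We also show that nearly half of the true benchmark can be collected if we guess it. The guess then only has to cover a range of ratio $4$.

For a nonnegative vector $a$ with entries $a_{(1)}\ge a_{(2)}\ge\cdots$, let $G_\ell(a)=\max_{j\ge\ell}j\,a_{(j)}$. We set $G_\ell(a)=0$ if $a$ has fewer than $\ell$ entries. The restriction of $a$ to a set $C$ is written $a|_C$.

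\mech{Safe Auction}{
\item Put each agent into $A$ independently with probability $1/2$. Let $C$ be a sample of the remaining agents, and let $B=[n]\setminus(A\cup C)$.
\item With $u_i=b_i(A\cup\{i\})$ for $i\notin A$, compute $\widehat G=G_{\ell_0}(u|_C)/\gamma$.
\item Run $\Share((1-3\delta)\widehat G,B,A)$.}

\mech{Guessing Auction}{
\item Independently put each agent into $B$ with probability $1-\delta$, and into each of $C_1,\dots,C_L$ with probability $\gamma$. Let $A=C_2\cup\dots\cup C_L$.
\item With $a_i=b_i([n])$, compute $\widehat G=G_{\ell_2}(a|_{C_1})/\gamma$.
\item Draw $\theta\in[1/8,1/2]$ with $\ln\theta$ uniform, and run $\Share(\theta\widehat G,B,A)$.}

If $\Share$ fails, nobody is served. In both auctions the target depends only on agents who never win, and the bids of $A$ are not used. So both are universally truthful by Lemma~\ref{lem:truth}.

\begin{theorem}\label{thm:large}
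Run the \textsc{Safe Auction} with probability $1/(1+\ln4)$, and the \textsc{Guessing Auction} otherwise. The expected revenue is at least $(1-14\delta)\calF^{(k)}/(2+2\ln4)$. Consequently $\lim_{k\to\infty}c_k\le2+2\ln4$.
\end{theorem}

\begin{proof}
We first record a standard property of samples.

\begin{lemma}\label{lem:sample}
Let $a$ be a nonnegative vector indexed by $U$, let $C$ be a sample of $U$, and let $\ell\ge\ell_0$. Put $\widehat G=G_\ell(a|_C)/\gamma$. With probability at least $1-\delta$, both of the following hold.
\begin{enumerate}
\item $(1-\delta)\,G_{2\ell/\gamma}(a)\le\widehat G\le(1+\delta)\,G_\ell(a)$.
\item If $\widehat G>0$, some price $\pi$ satisfies $\pi\cdot|\{i\in U\setminus C:a_i\ge\pi\}|>(1-3\delta)\widehat G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Sort $U$ by decreasing $a_i$. By~\eqref{eq:chernoff}, with probability at least $1-\delta$ every prefix of length at least $\ell_0$ is well sampled. Assume this. A prefix of length $j\ge2\ell/\gamma$ then has at least $(1-\delta)\gamma j\ge\ell$ sampled agents. Hence $\widehat G\ge(1-\delta)j\,a_{(j)}$, which is the lower bound in the first claim.

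If $\widehat G>0$, write $\widehat G=t\pi/\gamma$, where $\pi$ is the value of the $t$-th sampled agent and $t\ge\ell$. This agent has some position $j\ge t$ in $U$, and $t\le(1+\delta)\gamma j$. So $\widehat G\le(1+\delta)j\pi\le(1+\delta)G_\ell(a)$. The first $j$ agents include at least $(1-2\gamma)j$ unsampled ones. The second claim follows, since $(1-2\gamma)/(1+\delta)>1-3\delta$.
\end{proof}

Let $a_i=v_i([n])$ and $G=G_{\ell_2}(a)$. Write $\Rev_S$ and $\Rev_G$ for the expected revenues of the two auctions.

\begin{lemma}\label{lem:safe}
$\Rev_S\ge(1-9\delta)\,G/8$.
\end{lemma}

\begin{proof}
Fix $A$ and apply Lemma~\ref{lem:sample} to $u$. By monotonicity, $r(B|A)\ge\pi\cdot|\{i\in B:u_i\ge\pi\}|$ for every $\pi$. So with probability at least $1-\delta$ the auction collects its target, and this target is at least $(1-3\delta)(1-\delta)G_{\ell_1}(u)$.

Write $G=j\pi$, where $j\ge\ell_2$ and $\pi=a_{(j)}$. Consider one of the $j$ agents $i$ with the largest $a_i$, and condition on $i\notin A$. The sets $A\cup\{i\}$ and $[n]\setminus A$ have the same distribution. By subadditivity, at least one of them is worth $\pi/2$ or more to $i$. Hence, unconditionally, the event that $i\notin A$ and $u_i\ge\pi/2$ has probability at least $1/4$.

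Let $J$ count the agents for which this event occurs. We always have $G_{\ell_1}(u)\ge(J-\ell_1)\pi/2$. Since $\E J\ge j/4$ and $\ell_1\le\delta j$, we get $\E\,G_{\ell_1}(u)\ge(1-4\delta)G/8$. Multiplying the factors proves the lemma.
\end{proof}

\begin{lemma}\label{lem:guess}
$(\ln4)\,\Rev_G\ge(1-4\delta)\,m/2-(1+\delta)\,G/8$.
\end{lemma}

\begin{proof}
For $s\in[L]$ let $A_s=\bigcup_{t\ne s}C_t$. Apply Lemma~\ref{lem:split} to the partition $B,A_s,C_s$ with $\alpha=1/2$, and call the resulting sets $T_s$ and $W_s$. Every $i\in W_s$ has $v_i(W_s\cup C_s)\ge1/2$. For $t\ne s$ we have $C_s\subseteq A_t$, so the maximality of $T_t$ gives $W_s\subseteq T_t$. Thus $W_1,\dots,W_L$ are pairwise disjoint, and $\sum_s|T_s|\ge(L-1)|S\cap B|$. By symmetry,
\[
\E|T_1|\ge(1-\delta)^2m.
\]
Note also that $r(B|A)\ge|T_1|/2$ and $|T_1|\le m$.

Given the partition, integrating over $\theta$ shows that the expected revenue is
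\[
\frac1{\ln4}\Big(\min\{r(B|A),\widehat G/2\}-\widehat G/8\Big)_+ .
\]
We have $G_k(a)\ge m$, because $a_i\ge1$ on $S$. By Lemma~\ref{lem:sample}, there is an event $\mathcal E$ of probability at least $1-\delta$ on which $(1-\delta)m\le\widehat G\le(1+\delta)G$. On $\mathcal E$ the minimum above is at least $(1-\delta)|T_1|/2$. Finally,
\[
\E\big[|T_1|\,\mathbf 1_{\mathcal E}\big]\ge(1-\delta)^2m-\delta m\ge(1-3\delta)m,
\]
and the lemma follows.
\end{proof}

If $G\le4m$, adding the last two lemmas gives
\[
\Rev_S+(\ln4)\,\Rev_G\ge(1-4\delta)\frac m2-10\delta\,\frac G8\ge(1-14\delta)\frac m2 .
\]
If $G>4m$, the same lower bound follows from Lemma~\ref{lem:safe} alone. Dividing by $1+\ln4$ gives the stated revenue. The bound on the limit follows by letting $L\to\infty$.
\end{proof}

\subsection{Better Mechanism for Anonymous Valuations}

A valuation is \emph{anonymous} if $v_i(T)=f_i(|T|)$ whenever $i\in T$, for some private function $f_i$. In this subsection all valuations and bids are anonymous. A sample can then estimate the revenue available at each market size, and no guessing is needed.

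\begin{theorem}\label{thm:anon}
For anonymous valuations there is a universally truthful mechanism with expected revenue at least $(1-8\delta)\calF^{(k)}/2$.
\end{theorem}

\begin{proof}
Let $C$ be a sample. For an integer $s$ put $j_s=\lceil s/(1-\delta)\rceil$ and $t_s=\lfloor(1+\delta)\gamma j_s\rfloor+1$. Call $s$ \emph{admissible} if $s\ge\ell_0$ and $j_s\le n$. Let $\pi_s$ be the $t_s$-th largest of the numbers $f_i(s)$ with $i\in C$, or $0$ if $|C|<t_s$. The mechanism runs $\Share(\rho,[n]\setminus C,\emptyset)$ with
\[
\rho=(1-\delta)\max_{s\text{ admissible}}s\,\pi_s .
\]
It is universally truthful by Lemma~\ref{lem:truth}.

Let $U_s$ consist of the $j_s$ agents with the largest $f_i(s)$. By~\eqref{eq:chernoff}, with probability at least $1-2\delta$ the set $S$ and all admissible $U_s$ are well sampled. Assume this. Since $U_s$ has fewer than $t_s$ sampled members, every $i\in U_s$ has $f_i(s)\ge\pi_s$. At least $(1-2\gamma)j_s\ge s$ members of $U_s$ are unsampled. Hence $r([n]\setminus C\,|\,\emptyset)\ge s\pi_s$ for every admissible $s$, and the mechanism collects $\rho$.

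Now take $s=\lfloor(1-4\delta)m\rfloor$. Our choice of $k$ ensures $\delta\gamma m\ge3$ and $m\ge2\ell_0$. It follows that $s\ge(1-5\delta)m\ge\max\{\ell_0,(m+1)/2\}$ and $j_s\le(1-3\delta)m+1\le n$. So $s$ is admissible. Also
\[
t_s\le(1-2\delta)\gamma m+2\le(1-\delta)\gamma m\le|S\cap C|.
\]
For each $i\in S$, the set $S$ is the union of two $s$-element sets that contain $i$. Subadditivity gives $f_i(s)\ge1/2$, and so $\pi_s\ge1/2$. The expected revenue is therefore at least $(1-2\delta)(1-\delta)(1-5\delta)m/2\ge(1-8\delta)m/2$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

Both lower bounds use the fact that a truthful mechanism can profit from serving everybody at essentially one scale of valuations only.

\begin{lemma}\label{lem:scale}
Let $V=V_1\times\dots\times V_n$ be a finite set of profiles, with $v_i([n])>v_i(T)$ for all $v_i\in V_i$ and $T\ne[n]$. Let $\mu$ be a distribution on $V$, and let $\rho>0$. Suppose that every deterministic truthful mechanism on $V$ that never serves all of $[n]$ has expected revenue at most $\rho$ under $\mu$. Then no universally truthful mechanism has a competitive ratio below $\E_\mu\calF^{(k)}/\rho$, even if all bids are positive multiples of valuations in the sets $V_i$.
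\end{lemma}

\begin{proof}
Let $M$ be the largest of the values $v_i([n])$, and let $\epsilon>0$ be the smallest of the differences $v_i([n])-v_i(T)$ with $T\ne[n]$. Choose $H>\max\{2,M/\epsilon\}$. The profiles in $H^sV$ form \emph{level} $s$, for $s=1,\dots,J$. For a deterministic truthful mechanism, let $\Rev_s$ be its expected revenue on level $s$ under the scaled copy of $\mu$. We claim that
\begin{equation}\label{eq:levels}
\sum_{s=1}^J H^{-s}\,\Rev_s\le J\rho+2nM.
\end{equation}
A level on which $[n]$ is never served contributes at most $\rho$. If there are other levels, let $s_0$ be the first of them, and let $v$ be a profile of level $s_0$ at which $[n]$ is served. The revenue on level $s_0$ is at most $nMH^{s_0}$.

Take a profile $v'$ of a level $s>s_0$. Change $v$ into $v'$ one agent at a time, in any order. For all $i$ and $T\ne[n]$,
\[
v_i'([n])-v_i'(T)\ge H^s\epsilon>H^{s_0}M\ge v_i([n])-v_i(T).
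\]
By~\eqref{eq:wmon}, the outcome remains $[n]$ at every step. If we change agent $i$ last, we see that his payment at $v'$ equals his payment at $(v_i,v'_{-i})$, which is at most $H^{s_0}M$. So the revenue is at most $nMH^{s_0}$ on every level $s\ge s_0$. Together these levels contribute at most $2nM$, which proves~\eqref{eq:levels}.

Inequality~\eqref{eq:levels} extends to universally truthful mechanisms by averaging. For a $c$-competitive mechanism its left side is at least $J\,\E_\mu\calF^{(k)}/c$. Now let $J\to\infty$.
\end{proof}

\begin{theorem}\label{thm:lower-k}
For every $k\ge3$ we have $c_k\ge2k/(k-1)$, even for anonymous valuations. Hence, for anonymous valuations, the optimal competitive ratio against $\calF^{(k)}$ tends to exactly $2$ as $k\to\infty$.
\end{theorem}

\begin{proof}
Take $n=k$ and a single profile, in which $v_i([n])=2$ and $v_i(T)=1$ for $i\in T\ne[n]$. These valuations are anonymous, monotone and subadditive. The benchmark is $2k$, and any outcome other than $[n]$ yields revenue at most $k-1$. Lemma~\ref{lem:scale} gives the first claim. The second follows from the first and Theorem~\ref{thm:anon}.
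\end{proof}

For $k=3$ we obtain a stronger bound by also hiding which partner each agent prefers.

\begin{theorem}\label{thm:lower-3}
$c_3\ge24/7$.
\end{theorem}

\begin{proof}
Take three agents, with indices modulo $3$, and a large integer $Q$. Agent $i$ draws $s_i$ independently and uniformly from $\{1,\dots,Q\}$. His valuation is
\[
v_i(\{i\})=0,\quad v_i(\{i,i+1\})=s_i,\quad v_i(\{i,i-1\})=Q+1-s_i,\quad v_i([3])=Q+1.
\]
It is additive over the other two agents, and $\calF^{(3)}=3(Q+1)$ on every profile.

Consider a deterministic truthful mechanism on these profiles that never serves all three agents. An agent can pay a positive amount only when one of his two pairs is served. Fix the other two types and a pair $e$ containing $i$, and let $x\in\{1,\dots,Q\}$ be the value of $i$ for $e$. Raising $x$ does not raise his value for any other available outcome. By~\eqref{eq:wmon}, the values of $x$ at which $e$ is served therefore form an interval $\{t,\dots,Q\}$, possibly empty. On this interval he pays a fixed price of at most $t$. His expected payment for $e$ is thus at most
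\[
\frac{t\,(Q-t+1)}{Q}=\frac1Q\sum_{x=t}^Q(2x-Q)=\E\big[(2x-Q)\,\mathbf 1[e\text{ is served}]\big].
\]
For $e=\{i,i+1\}$, the terms $2x-Q$ of its two members add up to $2(s_i-s_{i+1})+2$. At most one pair is served, and $\max_i(s_i-s_{i+1})\ge0$. So the expected revenue is at most
\[
\rho=2+2\,\E\max_i(s_i-s_{i+1}).
\]

As $Q\to\infty$, the numbers $s_i/Q$ converge in distribution to three independent uniform points of $[0,1]$. With probability $1/2$ the largest point is followed cyclically by the smallest. The maximum difference is then the range, whose mean is $1/2$. Otherwise it is the larger of the two gaps between the sorted points. The middle point is uniform between the other two, so this larger gap has mean $\frac34\cdot\frac12=\frac38$. Hence $\rho/Q\to\frac12+\frac38=\frac78$, and Lemma~\ref{lem:scale} gives $c_3\ge3/(7/8)=24/7$.
\end{proof}

\section{Discussion and Open Problems}\label{sec:open}

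Our bounds are tight only for anonymous valuations in large markets. Three questions remain.

\begin{enumerate}
\item \textbf{The value of $c_3$.} We have shown that $24/7\le c_3\le39$, and we expect neither bound to be exact. In the analysis of the \textsc{Main Mechanism}, the weight of the \textsc{Duel Auction} is dictated by large benchmark sets, and the other two weights by sets of size three. A single auction that handles both cases would avoid adding these costs. Our lower bound uses the unknown scale of the valuations only to rule out serving everybody.

\item \textbf{The limit for general valuations.} Is $\lim_k c_k=2$? The proof of Lemma~\ref{lem:guess} shows that removing a small sample costs only a factor $2+o(1)$. The additional $2\ln4$ in Theorem~\ref{thm:large} comes from not knowing the benchmark, and we do not know whether it can be avoided.

\item \textbf{Truthfulness in expectation.} Our lower bounds apply to distributions over deterministic truthful mechanisms. It is open whether mechanisms that are only truthful in expectation can do better.
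\end{enumerate}

\end{document}
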